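# Tight Pass Bounds for Extending a Coloring in Deterministic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper partial coloring of a graph with maximum degree $\Delta$ can always be completed if there are more than $\Delta$ colors. The deterministic multi-pass coloring algorithms of Assadi, Chen, and Sun (2022), Assadi, Chakrabarti, Ghosh, and Stoeckl (2023), and Chechik, Chen, and Zhang (2026) all solve this extension problem. No super-constant lower bound on its number of passes was known.

We determine its deterministic pass complexity in semi-streaming space. For $n$-vertex graphs with $n^{\Omega(1)}\le\Delta\le n^{1/4}$, the answer is $\Theta(\sqrt{\log\Delta})$ passes with $(1+\eta)\Delta$ colors, for every constant $\eta>0$, and $\Theta(\log\Delta/\log\log\Delta)$ passes with $\Delta+1$ colors. Both results extend to tight trade-offs between passes and space. Randomized algorithms solve our hard instances in one pass.

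Thus the $O(\sqrt{\log\Delta})$-pass algorithm of Chechik, Chen, and Zhang is optimal for extension. Our upper bound also gives a deterministic $(\Delta+1)$-coloring in $o(\log\Delta)$ passes, which they asked for.

## 1 Introduction

An $n$-vertex graph with maximum degree $\Delta$ can be colored with $\Delta+1$ colors for a simple reason: whatever has been colored so far, the next vertex still has a free color. We study how hard it is to use this fact in the *semi-streaming* model. Here an algorithm reads the edges in an adversarial order, in a few passes, with $n\operatorname{polylog}n$ bits of memory.

With randomness, one pass suffices for $(\Delta+1)$-coloring [ACK19]. A deterministic one-pass algorithm needs $\exp(\Delta^{\Omega(1)})$ colors [ACS22]. Further passes bring the palette down:

- $O(\Delta)$ colors in $O(\log\Delta)$ passes [ACS22];
- $\Delta+1$ colors in $O(\log\Delta\log\log\Delta)$ passes [ACGS23];
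- $(1+\eta)\Delta$ colors in $O(\sqrt{\log\Delta})$ passes, for constant $\eta>0$ [CCZ26].

The authors of [CCZ26] point out the lack of lower bounds for several passes. They identify $\sqrt{\log\Delta}$ as an apparent barrier for their method, and ask whether $\Delta+1$ colors can be reached in $o(\log\Delta)$ passes.

None of these three algorithms changes a color once it is assigned, and each can start from any proper partial coloring. So they all solve the more general problem of completing a given coloring.

**Question 1.1.** *How many passes does a deterministic streaming algorithm need to complete a partial coloring?*

### 1.1 Our Results

In the *extension problem*, the algorithm is given a proper partial coloring with palette $[q]$, where $q>\Delta$. It reads the edges and must color the remaining vertices properly from $[q]$. Let $P(n,\Delta,q,s)$ be the least number of passes of a deterministic algorithm that uses $ns$ bits.

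**Theorem 1.2.** *There is a constant $C$ such that the following holds for $2\le\Delta\le n^{1/4}$ and $s\ge\log^Cn$.*

*(a) For each constant $\eta>0$ and all $(1+\eta)\Delta\le q\le\Delta^2$,*
$$P(n,\Delta,q,s)=\Theta\left(1+\min\left\{\frac{\log\Delta}{\log s},\ \sqrt{\frac{\log\Delta}{\log(q/\Delta)}}\right\}\right).$$

*(b) For $q=\Delta+1$,*
$$P(n,\Delta,q,s)=\Theta\left(1+\frac{\log\Delta}{\log s}\right).$$

For $\Delta=n^{\Omega(1)}$ and $q=O(\Delta)$, part (a) shows a sharp threshold. A large constant times $\sqrt{\log\Delta}$ passes is enough in semi-streaming space. With a small constant in its place, $n2^{\Omega(\sqrt{\log\Delta})}$ bits are necessary.

In contrast, the color sampling of [ACK19] solves extension with $(1+\eta)\Delta$ colors in one randomized pass. The $\ell_0$-samplers of [JST11] solve our hard instances for (b) in one randomized pass.

The lower bounds hold for arbitrary algorithms in insertion-only streams. They use the prescribed colors, so they do not apply to coloring from scratch. They do show that an asymptotically faster coloring algorithm must exploit its freedom to choose the earlier colors.

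Our upper bound also applies to coloring from scratch, and to lists.

**Theorem 1.3.** *Suppose every vertex $v$ has a list of more than $\deg(v)$ colors from $[q]$, where $q\le n^2$. For $s\ge\log^Cn$, a deterministic algorithm finds a list coloring with $ns$ bits in $O(1+\log q/\log s)$ passes. In particular, $(\Delta+1)$-coloring takes $O(1+\log\Delta/\log\log n)$ semi-streaming passes.*

The lower bound in Theorem 1.2(b) comes from a direct sum theorem for the Karchmer–Wigderson game [KW90] of majority.

**Theorem 1.4.** *Let $N\ge3$ and $b\ge1$. Alice holds an $m\times N$ Boolean matrix with $\lfloor N/2\rfloor$ ones in each row. Bob holds one with $\lfloor N/2\rfloor+1$ ones in each row. Suppose a deterministic protocol sends $r$ alternating messages of $bm$ bits, and its transcript determines, in every row, a position where the matrices differ. Then $N\le(r(b+\log N))^{O(r)}$.*

### 1.2 Related Work

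Finding a free color for one vertex is the *missing item* problem. Tarui [Tar07] proved a deterministic multi-pass lower bound for it, and Stoeckl [Sto23] studied its one-pass complexity. Bounds for one instance do not suffice here, since $ns$ bits can store many neighborhoods in full. Deterministic communication can also become cheaper per instance when many instances are solved together [FKNN95].

For $m=1$, Theorem 1.4 follows from the classical lower bounds for bounded-depth circuits. Our proof is *top-down*, in the line of Håstad, Jukna, and Pudlák [HJP95], Göös, Riazanov, Sofronova, and Sokolov [GRSS23], and Korten [Kor26], who reached all constant depths. From this line we take the mirror step and the need to control rare patterns on a random set of coordinates. We add a potential that handles $m$ instances together and grows only additively with the rounds.

### 1.3 Technical Overview

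**Large palettes.** By counting conflicts, an algorithm can find proposed colors that are blocked on only a $\Delta/q$ fraction of the vertices. Our adversary lets it have this average, but chooses where the blocked colors fall.

We cut each half of the stream into many players. After one half has been read, the algorithm knows a lot about only a few colors per vertex. The players of the other half then block *all* these colors, on an $\Omega(\Delta/q)$ fraction of the vertices. Each of them contributes very rarely, so we can coordinate them without changing any individual player's distribution. A concentration inequality shows that they keep their ability to block the remaining colors.

The number of players must fall by a factor $R$ in each half-pass, where $R$ exceeds the memory per surviving vertex. Over $p$ passes with $q=O(\Delta)$, this means $R=2^{O(p)}\operatorname{poly}(s)$. The adversary survives as long as $R^{O(p)}\le\Delta$, which explains the square root.

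**Exactly $\Delta+1$ colors.** Now we cannot afford to lose a constant fraction of the vertices per pass. We use two players instead. A typical input of the speaker is kept close to the listener's possible inputs, in the sense that resampling a small random set of entries has a fair chance of reaching them. Each message multiplies the density of this set by a factor polynomial in the memory per vertex and the number of rounds.

**The algorithm.** As in [ACGS23] and [CCZ26], each vertex narrows down a range of colors by counting. We choose the ranges with Lovász's partition argument [Lov66], applied to a sparsifier. This colors all but a polynomially small fraction of the vertices at once, so the costs of successive epochs form a geometric series.

## 2 Preliminaries

We write $\log$ for the binary logarithm and measure entropy in nats. Running time is unrestricted. In the lower bounds, an algorithm is any deterministic machine with at most $2^{ns}$ states whose final state determines its output. We extend its transitions arbitrarily to streams that violate the degree bound.

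The three lemmas below are proved in the appendix.

### 2.1 Sparsifiers

Write $d(v,A)$ for the number of neighbors of $v$ in $A$, and $\tilde d(v,A)$ for the corresponding total weight in a weighted subgraph.

**Lemma 2.1.** *Let $0<\xi<1$. Given a streamed graph on $N\le n$ vertices, a deterministic two-pass algorithm with $N\operatorname{poly}(\xi^{-1}\log n)$ bits finds a nonnegatively weighted subgraph such that, for every vertex set $A$,*
$$\sum_{v:\,d(v)>0}\frac{|d(v,A)-\tilde d(v,A)|}{d(v)}\le\xi N.$$

### 2.2 Concentration for Sparse Couplings

The next lemma is an adaptive relative of the read-$k$ tail bound of [GLSS15]. Its proof uses the same entropy method.

**Lemma 2.2.** *Let $\omega_{j,t}$, for $j\in[k]$ and $t\in[T]$, be random variables with finite ranges, and let $z\ge1$. Suppose that for every $t$:*

1. *at most $z$ of $\omega_{1,t},\dots,\omega_{k,t}$ differ from a special symbol $\bot$;*
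2. *given all variables of earlier times, the law of $\omega_{j,t}$ depends only on $\omega_{j,1},\dots,\omega_{j,t-1}$, and it gives $\bot$ probability at least $1/2$.*

*If each $F_j\in[0,1]$ is a function of $(\omega_{j,t})_{t\in[T]}$, then for $\delta>0$,*
$$\Pr\Big[\sum_jF_j\le\mathbb E\sum_jF_j-\delta k\Big]\le\exp\left(-\frac{2\delta^2k}{5z}\right).$$

### 2.3 Marginals on Random Coordinates

A *$\gamma$-random subset* contains each element independently with probability $\gamma$. For a positive function $h$ on $\{0,1\}^A$ and $\theta\ne0$, put $\|h\|_\theta=(\mathbb Eh^\theta)^{1/\theta}$ under the uniform measure. For $T\subseteq A$, let $h_T$ be the function on $\{0,1\}^T$ obtained by averaging out the other coordinates. Samorodnitsky [Sam20] studied norms of this kind in connection with noise operators.

**Lemma 2.3.** *Let $T$ be a $\gamma$-random subset of $A$, let $\alpha\ge2$, and let $12\gamma\alpha\le\delta\le1/2$.*

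1. *We have $\mathbb E_T\ln\|h_T\|_\alpha\le\ln\|h\|_{1+\delta}$.*
2. *If flipping one coordinate changes $\ln h$ by at most $\alpha$, then $\mathbb E_T\ln\|h_T\|_{-\alpha}\ge\ln\|h\|_{1-\delta}$.*

## 3 The Lower Bound for Large Palettes

The following theorem gives the lower bound in Theorem 1.2(a).

**Theorem 3.1.** *There is a constant $c_0>0$ such that, for $\Delta\le n^{1/4}$, $\Delta<q\le\Delta^2$ and $s\ge\log n$,*
$$P(n,\Delta,q,s)\ge c_0\min\left\{\frac{\log\Delta}{\log s},\ \sqrt{\frac{\log\Delta}{\log(2q/\Delta)}}\right\}.$$

Suppose that an algorithm uses $p\ge1$ passes, fewer than this bound. Set
$$\lambda=\frac{\Delta}{4q},\qquad\theta=\frac1{100p},\qquad\rho=\frac{\theta^2}{50\ln n},\qquad R=\left\lceil\frac{8s}{\rho\,\theta^2\lambda\,(\lambda/16)^{2p}}\right\rceil.$$
Let $k_\ell=R^{2p+1-\ell}$ for $0\le\ell\le2p$, let $k_{-1}=k_0$, and let $\tau=\lambda/k_0$.

We have $\log R=O(\log s+p\log(2q/\Delta))$. So a small enough $c_0$ ensures
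$$R^3\le k_0\le\sqrt\Delta.$$
In particular, $n$ and $\Delta$ are large.

### 3.1 The Instances and the Invariant

The stream consists of $2k_0$ *segments*. The first $k_0$ form the left half and the others form the right half.

Put $g=2k_0q$ and $m=g\lfloor n/(2g)\rfloor\ge n/4$. There are $m$ uncolored vertices, divided into groups of size $g$. For each group, segment $a$ and color $c$, create one vertex precolored $c$. This makes $m$ precolored vertices. Any further vertices are isolated and precolored.

A *cell* $(a,v,c)$ is the possible edge from an uncolored vertex $v$ to the precolored vertex for its group, $a$ and $c$. Segment $a$ lists its present cells in a fixed order. We view its content as a bit vector indexed by cells. A *slot* is a pair $(v,c)$, and it has one cell in every segment. The slot is *blocked* if one of these cells is present, in which case $v$ cannot receive color $c$.

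A segment is *light* if it gives each uncolored vertex at most $2q\tau$ edges and each precolored vertex at most $2g\tau=\Delta$ edges. If all segments are light, the maximum degree is at most $\Delta$.

**Definition 3.2.** A *position* partitions each half into equally long runs of consecutive segments, called *players*. Each player $j$ has a distribution $\mu_j$ on the contents of its segments, and a set $A_j$ of *active* cells among its own. The *inputs* of the position are the streams in the support of $\prod_j\mu_j$. A slot is *settled* if all these inputs block it.

We measure how freely a player can still insert a cell. Let
$$f(t)=\tau(1-e^{-t/\tau}),$$
which is concave and satisfies $f(t)\le\min\{t,\tau\}$. The *capacity* of an active cell $e$ of player $j$ is
$$\kappa(e)=\mathbb E_{x\sim\mu_j}\,f\big(\Pr[x_e=1\mid x_{A_j\setminus\{e\}}]\big).$$
Inactive cells have capacity $0$. The capacity of a slot in a half is the sum over its $k_0$ cells in that half.

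We use two facts repeatedly. Conditioning on only a subset of $A_j\setminus\{e\}$ can only increase the expectation above, by Jensen's inequality. And if a half has $k$ players, each contributes between $0$ and $\lambda/k$ to the capacity of a slot.

The algorithm makes $2p$ half-passes, and the adversary plays one *phase* for each.

**Invariant 3.3.** After phase $\ell$:

1. All inputs lead to the same state after $\ell$ half-passes.
2. The half just read has $k_\ell$ players, and the other half has $k_{\ell-1}$.
3. There is a set of at least $(\lambda/16)^\ell m$ *live* uncolored vertices. Every unsettled slot of a live vertex has capacity at least $(0.6-3\theta\ell)\lambda$ in each half.

The last quantity is at least $\lambda/2$ for all $\ell\le2p$.

Initially, each segment is a player, all cells are active, and cells are present independently with probability $\tau$. Every slot has capacity $(1-1/e)\lambda$ in each half, so the invariant holds for $\ell=0$.

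**Lemma 3.4.** *Let $1\le\ell\le2p$, and take a position satisfying Invariant 3.3 for $\ell-1$. There is a random new position that satisfies it for $\ell$ with probability at least $1-1/n$. Moreover, for each segment, the expectation of its new distribution equals its old distribution.*

*Proof of Theorem 3.1.* Run the $2p$ phases, stopping if the invariant fails. Consider the sum, over all segments, of the probability that the segment is not light. By Lemma 3.4, this sum is a martingale. Since $q\tau\ge\sqrt\Delta/4$, the Chernoff bound shows that it starts at no more than $2k_0n\,e^{-\sqrt\Delta/12}\le n^{-2}$.

Hence some outcome satisfies the invariant after phase $2p$ and has this sum at most $1/n$. All inputs of that position give the same output. Let $v$ be live, and let $c$ be its output color.

If $(v,c)$ is settled, every input blocks it. Otherwise one of its cells $e$ has $\kappa(e)\ge\tau/2$, and then
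$$\Pr[x_e=1]\ge\kappa(e)\ge\frac{1}{8\Delta^{3/2}}>\frac1n.$$
In either case, some input has maximum degree at most $\Delta$ and blocks $(v,c)$. The algorithm is wrong on that input. ∎

### 3.2 Description of a Phase

We now prove Lemma 3.4. Call the half about to be read the *speaking* half, and the other the *waiting* half. Let $W$ be the current set of live vertices.

**Step 1: Merging.** Merge consecutive players of the speaking half into $k_\ell$ players. Take products of their distributions and unions of their active sets. By independence, no capacity changes.

**Step 2: Fixing the states.** Process the speaking players in stream order. When player $j$ is reached, the algorithm's incoming state is already fixed. So its outgoing state $\sigma$ is a function of $x\sim\mu_j$, and $H(\sigma)\le ns$.

Replace $A_j$ by a $u$-random subset of itself, with $u$ given by the next claim. Independently, sample $\sigma$ from its distribution and condition $\mu_j$ on it.

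**Claim 3.5.** *There are $u\in[1-\theta,1]$ and numbers $\iota(e)\ge0$, with $\sum_e\iota(e)\le ns/\theta$, such that the new capacities of player $j$ satisfy*
$$\mathbb E\,\kappa'(e)\ge\kappa(e)-\theta\tau-\iota(e).$$

For a slot $i$, let $\iota(i)$ be the sum of $\iota(e)$ over its cells in the speaking half. Let $Z$ be the set of slots that belong to vertices of $W$, were unsettled before this phase, and have $\iota(i)>\theta\lambda$. Then
$$|Z|\le\frac{k_\ell\,ns}{\theta^2\lambda}.$$

Let $Z_v$ be the slots of $v$ in $Z$. Put $z=\rho k_{\ell-1}\ge1$ and
$$W'=\{v\in W:|Z_v|\le z\}.$$
The choice of $R$ gives $|Z|/z\le(\lambda/16)^{2p}n/8\le|W|/2$. So $|W'|\ge|W|/2$.

**Step 3: Blocking.** For a waiting player $j$ and $v\in W'$, let $B_{j,v}$ be its active cells in the slots of $Z_v$. Let $B_j=\bigcup_{v\in W'}B_{j,v}$. Sample contents $x_j$ for the waiting players from the coupling in the next claim. Then condition each $\mu_j$ on the sampled values of the cells in $B_j$.

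**Claim 3.6.** *There is a coupling with marginals $x_j\sim\mu_j$ for which both of the following hold with probability at least $1-n^{-2}$.*

1. *For at least $\lambda|W'|/8$ vertices $v\in W'$, every slot of $Z_v$ has a present cell in $\bigcup_jB_j$.*
2. *Every slot outside $Z$ loses at most $\theta\lambda$ capacity in the waiting half.*

The vertices in item 1 form the new live set.

### 3.3 Proof of Correctness

*Proof of Lemma 3.4, given the claims.* Each player's distribution is conditioned only on values sampled from that distribution. This proves the statement about expectations. Items 1 and 2 of the invariant hold by construction.

Fix a slot $i$ and apply the Azuma–Hoeffding inequality to the successive speaking players. Each contribution lies in $[0,\lambda/k_\ell]$. So, except with probability $e^{-2\theta^2k_\ell}\le n^{-5}$, the new capacity of $i$ in the speaking half is at least its old capacity minus $2\theta\lambda+\iota(i)$. There are at most $n^{3/2}$ slots, so we may take a union bound.

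There are at least $\lambda|W|/16$ new live vertices. For each of them, the slots in $Z_v$ are now settled. Every other unsettled slot has lost at most $3\theta\lambda$ capacity in each half. The total failure probability is below $1/n$. ∎

*Proof of Claim 3.5.* Let $A(u)$ be a $u$-random subset of $A_j$, and put $J(u)=\mathbb E\,I(\sigma;x_{A(u)})$. Differentiating this polynomial and using the chain rule gives
$$J'(u)=\sum_{e\in A_j}\iota(e),\qquad\text{where }\ \iota(e)=\mathbb E\,I\big(\sigma;x_e\mid x_{A(u)\setminus\{e\}}\big).$$
Since $0\le J\le ns$, some $u\in[1-\theta,1]$ has $J'(u)\le ns/\theta$. Set $\iota(e)=0$ for inactive cells.

Let $h$ be the binary entropy function. We have $f''(t)\ge-1/t\ge h''(t)$, so $f-h$ is convex. For $B\subseteq A_j\setminus\{e\}$, Jensen's inequality therefore gives
$$\begin{aligned}\mathbb Ef(\Pr[x_e=1\mid x_B,\sigma])&\ge\mathbb Ef(\Pr[x_e=1\mid x_B])-I(\sigma;x_e\mid x_B)\\&\ge\kappa(e)-I(\sigma;x_e\mid x_B).\end{aligned}$$
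The cell $e$ stays active with probability $u$, independently of $B=A(u)\setminus\{e\}$. Hence $\mathbb E\kappa'(e)\ge u(\kappa(e)-\iota(e))$. The claim follows from $\kappa(e)\le\tau$. ∎

*Proof of Claim 3.6.* Write $k=k_{\ell-1}$ for the number of waiting players. Note that $\tau|B_{j,v}|\le z\lambda/k=\rho\lambda$.

**Requests of one player.** Fix an order on $W'$. Order $B_j$ by vertex, and arbitrarily within a vertex. Draw $x\sim\mu_j$, and let $\pi_e$ be the probability that $x_e=1$ given the values of the earlier cells of $B_j$.

If $x_e=1$, *flag* $e$ with probability $\min\{1,\tau/\pi_e\}$, using a fresh coin. Given all earlier values and flags, $e$ is then flagged with probability $\min\{\pi_e,\tau\}$. The *request* $\omega_{j,v}$ is the first flagged cell of $B_{j,v}$, or $\bot$ if there is none. A requested cell is always present.

For $e\in B_{j,v}$, let $w(e)$ be the probability that $\omega_{j,v}=e$, given the requests of player $j$ at earlier vertices. Then $w(e)\le\tau$. Any two given cells are both flagged with probability at most $\tau^2$, so
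$$\mathbb E\,w(e)\ge\mathbb E\min\{\pi_e,\tau\}-\tau^2|B_{j,v}|\ge\kappa(e)-\rho\tau.\tag{1}$$

**Coupling the requests.** We generate the requests of all players together, one vertex at a time. At vertex $v$, for $i\in Z_v$, let $w_{j,i}$ be the sum of $w(e)$ over the active cells of player $j$ in slot $i$.

The matrix $(w_{j,i})$ has row sums at most $\rho\lambda$ and column sums $t_i\le\lambda$. So it is a fractional matching between players and slots. By integrality of the bipartite matching polytope, it is the mean of a random matching.

Put $\varepsilon=\lambda/4$, and call $v$ *ready* if $t_i\ge\varepsilon$ for all $i\in Z_v$. In that case, write
$$w=\varepsilon w'+(1-\varepsilon)w'',\qquad w'_{j,i}=w_{j,i}/t_i.$$
The matrix $w'$ has column sums $1$ and row sums at most $4\rho\le1$. The matrix $w''$ is nonnegative, with all row and column sums at most $1$. Decomposing both gives a random matching with mean $w$ that covers all of $Z_v$ with probability at least $\varepsilon$.

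Sample this matching if $v$ is ready, and any random matching with mean $w$ otherwise. A player $j$ matched to slot $i$ requests its cell $e$ in that slot with probability $w(e)/w_{j,i}$. Unmatched players request $\bot$.

Given the whole past, player $j$ thus requests $e$ with probability exactly $w(e)$. So its sequence of requests has the law defined above. Finally, sample each $x_j$ independently from its conditional law given that sequence. Then $x_j\sim\mu_j$.

The requests satisfy the hypotheses of Lemma 2.2. With $\delta=\theta/2$, its bound is $\exp(-\theta^2/(10\rho))=n^{-5}$.

**Item 1.** Every slot of $Z$ has capacity at least $\lambda/2$ in the waiting half. So (1) gives $\mathbb Et_i\ge\lambda/2-\rho\lambda$. Apply Lemma 2.2 to $F_j=kw_{j,i}/\lambda$. Except with probability $n^{-5}$,
$$t_i\ge\lambda/2-\rho\lambda-\theta\lambda/2\ge\varepsilon.$$
Hence all vertices are ready, except with probability $n^{-7/2}$.

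Given the past, each vertex is either not ready or fully covered with probability at least $\varepsilon$. Also $\varepsilon|W'|\ge m/R\ge\sqrt n$. By the Chernoff bound, at least $\varepsilon|W'|/2$ vertices are not ready or fully covered, except with probability $e^{-\sqrt n/8}$. This proves item 1.

**Item 2.** Let $e$ be an active cell of player $j$ in a slot outside $Z$. Then $B_j\subseteq A_j\setminus\{e\}$. So the new capacity of $e$ is
$$\mathbb E\big[f(\Pr[x_e=1\mid x_{A_j\setminus\{e\}}])\ \big|\ x_{B_j}\big],$$
whose mean is $\kappa(e)$.

Fix a slot outside $Z$. Let $Y_j\in[0,1]$ be $k/\lambda$ times the new contribution of player $j$ to its capacity. Apply Lemma 2.2 to the conditional expectations of the $Y_j$ given the requests. Given the requests, the $Y_j$ are independent, so we may then apply Hoeffding's inequality. Each step loses at most $\theta k/2$, except with probability $n^{-5}$. A union bound over the slots proves item 2. ∎

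## 4 The Lower Bound for $\Delta+1$ Colors

We first derive the streaming bound from Theorem 1.4.

*Proof of the lower bound in Theorem 1.2(b).* Put $N=\Delta+1$. Take $m=\Delta\lfloor n/(\Delta+2N)\rfloor\ge n/8$ uncolored vertices, in groups of size $\Delta$. Each group has two precolored vertices of each color, one for Alice and one for Bob.

Let $x$ and $y$ be the two matrices. Alice joins $v$ to her vertex of color $c$ when $x_{v,c}=1$. Bob joins $v$ to his when $y_{v,c}=0$. Every uncolored vertex has degree $N-1=\Delta$, and all other degrees are at most $\Delta$. A free color $c$ for $v$ satisfies $x_{v,c}\ne y_{v,c}$.

So a $p$-pass algorithm gives a protocol with $r=2p$ and $b=8s$. If $p\le\log\Delta$, Theorem 1.4 yields $\log\Delta=O(p\log s)$, as required. ∎

### 4.1 The Potential

We now prove Theorem 1.4. Set
$$\Lambda=20r(b+\ln(N+1)),\qquad L=96(r+1)\Lambda^2,\qquad\tau_t=\frac{2L^t\ln\Lambda}{N}.$$
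It suffices to derive a contradiction from $\tau_r\le1/2$.

All functions below are defined on $\{0,1\}^{m\times N}$, and densities are taken with respect to the uniform measure. We use the following notation.

- For a nonempty set $X$, $d(x,X)$ is the least number of *rows* in which $x$ differs from a member of $X$.
- $f_X(x)=e^{-\Lambda d(x,X)}$, which lies in $[e^{-\Lambda m},1]$.
- For a set $Q$ of entries, $F^Q(x)$ is the average of $F$ over all matrices that agree with $x$ outside $Q$.
- For a density $\mu$, $D(\mu)=\mathbb E_{x\sim\mu}\ln\mu(x)\ge0$. Note that $D(\mu^Q)=\mathbb E_{x\sim\mu}\ln\mu^Q(x)$.

For $x\sim\mu$ and an independent $\tau$-random set $Q$ of entries, define
$$\Gamma_\tau(\mu;X,Y)=D(\mu)+\mathbb ED(\mu^Q)+\Lambda\,\mathbb Ed(x,X)-\mathbb E\ln f_Y^Q(x).$$
Each of the four terms is nonnegative. In our use, $X$ and $Y$ are the inputs of the speaker and the listener that are consistent with the transcript so far.

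**Lemma 4.1.** *Suppose a message of $bm$ bits partitions $X$ into sets $X_\sigma$, and $\Gamma_\tau(\mu;X,Y)+3bm\le\Lambda m$. Then there are a nonempty $X_\sigma$ and a density $\mu'\le e^{\Lambda m}\mu$ with*
$$\Gamma_\tau(\mu';X_\sigma,Y)\le\Gamma_\tau(\mu;X,Y)+3bm.$$

**Lemma 4.2.** *Suppose $L\tau\le1/2$ and $\max\mu\le e^{2r\Lambda m}$. Then there is a density $\nu$ with $\max\nu\le e^{\Lambda m}\max\mu$ and*
$$\Gamma_{L\tau}(\nu;Y,X)\le\Gamma_\tau(\mu;X,Y)+2m.$$

*Proof of Theorem 1.4.* Start with the full input sets $X$ and $Y$, and let $\mu$ be uniform on $X$. Then $\max\mu\le(N+1)^m\le e^{\Lambda m}$. The first two terms of $\Gamma_{\tau_0}$ are each at most $m\ln(N+1)$, and the third is zero.

For the fourth term, $f_Y^Q(x)$ is a product over rows. Let $Q_v$ be the part of $Q$ in row $v$. If $Q_v$ contains a zero of $x$, flipping it gives a legal row for Bob, so the factor is at least $2^{-|Q_v|}$. Otherwise the factor is at least $e^{-\Lambda}$. Each row therefore contributes at most
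$$\tau_0N+\Lambda e^{-\tau_0N/2}=2\ln\Lambda+1.$$

For each message, apply Lemma 4.1 and then Lemma 4.2. After $t$ messages, the density is at most $e^{(2t+1)\Lambda m}$, and
$$\Gamma_{\tau_t}\le\big(2\ln(N+1)+2\ln\Lambda+1+t(3b+2)\big)m<\Lambda m/2.$$
The same estimates verify the hypotheses of both lemmas at every step.

After $r$ messages, the transcript gives a column $c_v$ for each row $v$. The entry $(v,c_v)$ is constant on $X$ and has the opposite value on $Y$.

Take any $x$ and $Q$, and any row with $(v,c_v)\notin Q$. Either this row counts toward $d(x,X)$, or it counts toward $d(y,Y)$ for every $y$ that agrees with $x$ outside $Q$. So the last two terms of $\Gamma_{\tau_r}$ sum to at least $\Lambda(1-\tau_r)m\ge\Lambda m/2$. This is a contradiction. ∎

### 4.2 Proofs of the Two Steps

*Proof of Lemma 4.1.* Label each $x$ with the message $\sigma$ of a nearest member of $X$. Then $d(x,X_\sigma)=d(x,X)$. Let $\mu_\sigma$ be $\mu$ conditioned on the label.

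On average over $\sigma$, the last two terms of $\Gamma$ do not change. Each of the first two grows by at most $H(\sigma)\le bm$. Therefore
$$\mathbb E_\sigma\left[\Gamma_\tau(\mu_\sigma;X_\sigma,Y)+\ln\frac1{\Pr[\sigma]}\right]\le\Gamma_\tau(\mu;X,Y)+3bm.$$
Choose a label whose value is at most the average. Both summands are nonnegative, so $\Pr[\sigma]\ge e^{-\Lambda m}$. Take $\mu'=\mu_\sigma$. ∎

*Proof of Lemma 4.2.* Draw $x\sim\mu$ and a $\tau$-random set $Q$. Obtain $y$ by resampling the entries in $Q$, with probability proportional to $f_Y(y)$. Given $x$ and $Q$, the density of $y_Q$ is at most $e^{\Lambda m}$.

Given only $Q$, the matrix $y$ has density $\mu^Qf_Y/f_Y^Q$. Let $\nu$ be the average of these densities, which is the density of $y$. It is positive everywhere, since $Q$ may contain all entries. It also satisfies $\max\nu\le e^{\Lambda m}\max\mu$. Convexity of $D$ gives
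$$D(\nu)+\Lambda\,\mathbb Ed(y,Y)\le\mathbb ED(\mu^Q)-\mathbb E\ln f_Y^Q(x).\tag{2}$$

Let $Q'$ be an independent $L\tau$-random set. Put $A=Q\cup Q'$ and $T=A\setminus Q'$. Given $x$ and $A$, the set $T$ is a $\gamma$-random subset of $A$, with $\gamma\le1/L$. We use Lemma 2.3 with
$$\alpha=2\Lambda,\qquad\delta=\frac{12\alpha}{L}=\frac1{4(r+1)\Lambda}.$$

Let $F$ be either $\nu$ or $f_X$. Let $h$ be its restriction to the matrices that agree with $x$ outside $A$. Then $F^{Q'}(y)=h_T(y_T)$, and the average of $h$ is $F^A(x)$.

Given $x$, $A$ and $T$, the density of $y_T$ is at most $e^{\Lambda m}$. Jensen's inequality, applied to $h_T^{\alpha}$ and to $h_T^{-\alpha}$, gives
$$\ln\|h_T\|_{-\alpha}-\frac m2\ \le\ \mathbb E\big[\ln h_T(y_T)\mid x,A,T\big]\ \le\ \ln\|h_T\|_\alpha+\frac m2.\tag{3}$$

**The case $F=\nu$.** We have
$$\ln\|h\|_{1+\delta}\le\frac{\ln\nu^A(x)}{1+\delta}+\delta\ln\max\nu,$$
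and the last term is at most $m/2$. Nonnegativity of relative entropy gives $\mathbb E\ln\nu^A(x)\le\mathbb ED(\mu^A)$, and the right side is nonnegative. So (3) and Lemma 2.3(1) yield
$$\mathbb ED(\nu^{Q'})=\mathbb E\ln\nu^{Q'}(y)\le\mathbb ED(\mu^A)+m.\tag{4}$$

**The case $F=f_X$.** Flipping an entry changes $\ln h$ by at most $\Lambda$. Since $e^{-\Lambda m}\le h\le1$,
$$\ln\|h\|_{1-\delta}\ge\frac{\ln f_X^A(x)}{1-\delta}\ge\ln f_X^A(x)-\frac m2.$$
So (3) and Lemma 2.3(2) give $-\mathbb E\ln f_X^{Q'}(y)\le-\mathbb E\ln f_X^A(x)+m$.

For each $A$, the function $\mu^Af_X/f_X^A$ is a density. The relative entropy of $\mu$ with respect to it is nonnegative, which says that
$$-\mathbb E_x\ln f_X^A(x)\le\Lambda\,\mathbb E_xd(x,X)+D(\mu)-D(\mu^A).$$
Consequently,
$$-\mathbb E\ln f_X^{Q'}(y)\le\Lambda\,\mathbb Ed(x,X)+D(\mu)-\mathbb ED(\mu^A)+m.\tag{5}$$

Add (2), (4) and (5). The terms $\mathbb ED(\mu^A)$ cancel, and the left sides sum to $\Gamma_{L\tau}(\nu;Y,X)$. ∎

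## 5 The Algorithm

We work with lists $S_v\subseteq[q]$ such that $|S_v|>\deg(v)$, where $q\le n^2$. The lists are either known or streamed along with the edges, each entry once. Let $U$ be the set of uncolored vertices. The main step is the following.

**Lemma 5.1.** *There is a constant $c_1$ such that, for every integer $64\le L\le q$, a deterministic algorithm colors all but $8|U|/L$ vertices of $U$ in $O(\log q/\log L)$ passes. Besides the coloring, it uses $|U|(L\log n)^{c_1}$ bits.*

*Proof of Theorem 1.3.* Reserve half the memory for the coloring. Before each epoch, put $M=ns/(2|U|)$ and $L=\lfloor M^{1/(2c_1)}\rfloor$. For large $C$, we have $L\ge64$ and $(L\log n)^{c_1}\le M$.

If $L\ge q$, store the lists and all edges incident to $U$, and finish greedily. Otherwise apply Lemma 5.1. This multiplies $M$ by at least $L/8\ge\sqrt L$, so $\log M$ grows by a constant factor greater than $1$.

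The pass counts form a geometric series. If $U_0$ is the initial uncolored set, the total is
$$O\left(1+\frac{\log q}{\log(ns/|U_0|)}\right).\tag{6}$$
This proves the theorem, starting from any proper partial coloring. ∎

*Proof of the upper bounds in Theorem 1.2.* Using the list $[\Delta+1]$ for every uncolored vertex gives $O(1+\log\Delta/\log s)$ passes. This proves (b) and the first bound in (a).

For the second bound, put $K=q/\Delta$, and assume that $n$ is large in terms of $\eta$. We begin with the hashing step of [ACS22]. Take a prime $\pi\in[n^3,2n^3]$. For $a,b\in\mathbb Z_\pi$, propose the color $1+(((av+b)\bmod\pi)\bmod q)$ for each $v\in U$.

By pairwise independence, the average number of monochromatic edges is at most $(1+1/n)|U|/K\le|U|/\sqrt K$. We can find a pair $(a,b)$ that achieves this in $O(1)$ passes. In each pass, split the remaining pairs into at most $n$ nearly equal groups and keep the group with the smallest average count. In one more pass, withdraw one proposal on every monochromatic edge and accept the rest.

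After $t=\lceil\sqrt{\log\Delta/\log K}\rceil$ repetitions, at most $nK^{-t/2}$ vertices are uncolored. By (6), they can be colored in $O(1+\log\Delta/(t\log K))=O(t)$ further passes. ∎

### 5.1 Algorithm Description

We now prove Lemma 5.1. Set
$$\delta=\frac1L,\qquad T=\lceil\log_Lq\rceil,\qquad\gamma=\frac{\delta^2}{8T},\qquad\beta_t=(1+\delta^2)(1-\gamma)^{2t}.$$
Then $\beta_t>1$ for all $t\le T$. Pad the palette to $L^T$ colors, with the new colors in no list. For a set $I$ of colors, use the counter from [ACGS23]:
$$a_v(I)=|S_v\cap I|-\#\{\text{colored neighbors of }v\text{ with color in }I\}.$$

Each *active* vertex $v\in U$ holds an interval $I_v$ of colors. After $t$ rounds, these intervals come from the partition of the palette into intervals of length $L^{T-t}$. The *conflict graph* joins adjacent active vertices that hold the same interval. Let $d(v)$ denote degree in this graph.

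**Invariant 5.2.** After $t$ rounds, every active vertex has $a_v(I_v)>0$ and $a_v(I_v)\ge\beta_td(v)$.

**Creating slack.** Initially all of $U$ is active and holds the whole palette, so $a_v(I_v)\ge d(v)+1$. Call $v$ *high* if $d(v)\ge\delta^{-2}$. Apply Lemma 2.1 with $\xi=\delta^2/8$, and find by exhaustive search a set $D\subseteq U$ minimizing
$$|D|+\#\{\text{high }v:\ \tilde d(v,D)<3\delta d(v)/8\}.\tag{7}$$
Deactivate $D$. In one more pass, also deactivate the high vertices with $d(v,D)<\delta d(v)/4$.

**Refining the intervals.** In round $t+1$, split each $I_v$ into $L$ equal intervals $I_v^1,\dots,I_v^L$, and compute their counters. Apply Lemma 2.1 to the conflict graph, with $\xi=\delta\gamma^2/(L^2T)$.

Call an index $j$ *allowed* for $v$ if $a_v(I_v^j)\ge\gamma a_v(I_v)/L$. Put
$$b_v(j)=\frac{a_v(I_v^j)}{(1-\gamma)\beta_t}.$$
Choose an allowed index $j(v)$ for each active vertex so as to minimize
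$$\sum_{\{u,v\}:\,j(u)=j(v)}\tilde w(u,v)-\sum_vb_v(j(v)),\tag{8}$$
where $\tilde w$ denotes the weights of the sparsifier.

Let $A_j$ be the set of vertices that choose $j$. In one more pass, deactivate each $v$ that violates
$$\sum_{j=1}^L|d(v,A_j)-\tilde d(v,A_j)|\le\frac{\gamma^2}{L}\,d(v).\tag{9}$$
Each remaining vertex replaces $I_v$ by $I_v^{j(v)}$.

**Coloring.** After $T$ rounds, each active vertex takes the single color in its interval.

### 5.2 Proof of Correctness

**The initial step.** Let $D$ be a $\delta$-random subset of $U$. By Chebyshev's inequality, a high vertex has $d(v,D)<\delta d(v)/2$ with probability at most $4\delta$. So for some $D$, its size plus the number of such vertices is at most $5\delta|U|$.

For any $D$, at most $\delta|U|$ vertices have $|d(v,D)-\tilde d(v,D)|>\delta d(v)/8$. Hence the minimum of (7) is at most $6\delta|U|$, and at most $7\delta|U|$ vertices are deactivated.

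A surviving high vertex has lost at least a $\delta/4$ fraction of its conflicts. Every other vertex had $d(v)+1\ge(1+\delta^2)d(v)$. So the invariant holds for $t=0$.

**One round.** The counters of the disallowed intervals sum to at most $\gamma a_v(I_v)$. So an allowed index exists, and
$$\sum_{j\text{ allowed}}b_v(j)\ge\frac{a_v(I_v)}{\beta_t}\ge d(v).$$
Thus some allowed $j^*$ has $d(v,A_{j^*})\le b_v(j^*)$.

By minimality of (8), the index $j(v)$ minimizes $\tilde d(v,A_j)-b_v(j)$ among the allowed indices. Also $b_v(j(v))\ge\gamma d(v)/L$. If $v$ satisfies (9), comparing $j(v)$ with $j^*$ gives
$$d(v,A_{j(v)})\le b_v(j(v))+\frac{\gamma^2}{L}d(v)\le\frac{b_v(j(v))}{1-\gamma}=\frac{a_v(I_v^{j(v)})}{\beta_{t+1}}.$$
The new degree of $v$ is at most $d(v,A_{j(v)})$, and its new counter is positive. So the invariant is preserved.

By Lemma 2.1 and Markov's inequality, at most $L^2\xi|U|/\gamma^2=\delta|U|/T$ vertices violate (9) in a round. In total, at most $8\delta|U|$ vertices are deactivated.

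**The final coloring.** When $I_v=\{c\}$, the positive integer $a_v(I_v)$ must equal $1$. So $c\in S_v$, and no colored neighbor uses $c$. Moreover $d(v)\le1/\beta_T<1$, so no active neighbor takes $c$.

Each round uses $O(1)$ passes, and all stored data fit in $|U|\operatorname{poly}(L\log n)$ bits. This proves Lemma 5.1. ∎

## 6 Open Problems

**Vanishing slack.** Theorem 1.2 covers $q=\Delta+1$ and $q\ge(1+\Omega(1))\Delta$. Does the formula in part (a) hold with absolute constants for all $\Delta<q\le\Delta^2$? A proof along the lines of Section 3 would need each phase to keep all but an $O(q/\Delta-1)$ fraction of the live vertices.

**The exact exponent.** For constant $p$, extension with $\Delta+1$ colors in $p$ passes takes $n\Delta^{\Theta(1/p)}$ bits, up to polylogarithmic factors. We have not determined the constant in the exponent.

## A Proof of Lemma 2.1

We use the following known result, obtained from [BSS12] by merging and reducing; see [McG14]. One deterministic pass with $N\operatorname{poly}(\zeta^{-1}\log n)$ bits computes a reweighted subgraph whose Laplacian satisfies $(1-\zeta)\mathcal L\preceq\tilde{\mathcal L}\preceq(1+\zeta)\mathcal L$.

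Suppose the graph has $E$ edges. For vectors $x,y$ with entries in $[-1,1]$,
$$|x^\top(\mathcal L-\tilde{\mathcal L})y|\le\zeta\sqrt{(x^\top\mathcal Lx)(y^\top\mathcal Ly)}\le4\zeta E.$$
Degrees are preserved within a factor $1\pm\zeta$, so the diagonal contributes at most $2\zeta E$. Take $y=\mathbf1_A$, and let $x$ record the signs of the errors. This gives
$$\sum_v|d(v,A)-\tilde d(v,A)|\le6\zeta E.$$

In the first pass, compute the classes $V_a=\{v:2^a\le d(v)<2^{a+1}\}$. In the second, sparsify the edges between $V_a$ and $V_b$ separately for each $a\le b$. There are at most $2^{a+1}|V_a|$ such edges, and their endpoints have degree at least $2^a$. So they contribute at most $12\zeta|V_a|$ to the sum in the lemma. Take the union of the sparsifiers, with $\zeta=\xi/(12(1+\log n))$. ∎

## B Proof of Lemma 2.2

Let $\mu$ be the law of the whole array, and $\mu_j$ the law of $(\omega_{j,t})_t$. We show that every law $\nu\ll\mu$ satisfies
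$$\sum_j\mathrm{KL}(\nu_j\|\mu_j)\le5z\,\mathrm{KL}(\nu\|\mu).\tag{10}$$

First let $T=1$. Put $\psi(a,b)=a\ln(a/b)-a+b\ge0$. For $e\ne\bot$, let $a_{j,e}$ and $b_{j,e}$ be the probabilities of $\omega_{j,1}=e$ under $\nu$ and $\mu$.

Consider the channel that outputs each pair $(j,\omega_{j,1})$ with $\omega_{j,1}\ne\bot$ with probability $1/z$, and outputs $\bot$ otherwise. By data processing,
$$\mathrm{KL}(\nu\|\mu)\ge\frac1z\sum_{j,e}\psi(a_{j,e},b_{j,e}).$$
Fix $j$, and put $a=\sum_ea_{j,e}$ and $b=\sum_eb_{j,e}\le1/2$. The contribution of $\bot$ to $\mathrm{KL}(\nu_j\|\mu_j)$ is
$$\psi(1-a,1-b)\le2(a-b)^2\le4\psi(a,b)\le4\sum_e\psi(a_{j,e},b_{j,e}).$$
Hence $\mathrm{KL}(\nu_j\|\mu_j)\le5\sum_e\psi(a_{j,e},b_{j,e})$, which proves (10) for $T=1$.

For general $T$, apply this at each time conditionally on the whole past, and use the chain rule. Under $\mu$, the conditional law of $\omega_{j,t}$ depends only on the past of index $j$. By convexity, conditioning $\nu$ only on that past cannot increase the expected divergence. Summing over $t$ proves (10).

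Now let $\nu$ be $\mu$ conditioned on the event in the lemma, and let $\varepsilon>0$ be the probability of that event. Then $\mathrm{KL}(\nu\|\mu)=\ln(1/\varepsilon)$. By Pinsker's inequality, Cauchy–Schwarz and (10),
$$\delta k\le\sum_j\sqrt{\mathrm{KL}(\nu_j\|\mu_j)/2}\le\sqrt{5zk\ln(1/\varepsilon)/2}.$$
Rearranging gives the bound. ∎

## C Proof of Lemma 2.3

Let $M_\theta$ denote the power mean, with exponent $\theta$, of two positive numbers.

**Two points.** By homogeneity, take the numbers to be $e^t$ and $e^{-t}$ with $t\ge0$, and put $t_*=\min\{t,1\}$. Then
$$g(\theta):=\ln M_\theta=\int_0^t\tanh(\theta v)\,dv.$$
The function $g$ is odd and increasing, and $g(\alpha)\le\min\{\alpha t^2/2,\,t\}$. For $\theta\in[1/2,3/2]$,
$$g'(\theta)=\int_0^tv\operatorname{sech}^2(\theta v)\,dv\ge t_*^2/12.$$

Put $\beta=1+\delta$. Since $M_\alpha\le2M_1$, we have $\ln(M_\alpha/M_1)\le\min\{\ln2,\,\alpha t_*^2/2\}$. The inequality $e^y-1\le2y$ on $[0,5/4]$ gives $(M_\alpha/M_1)^\beta-1\le\beta\alpha t_*^2$. On the other hand, $(M_\beta/M_1)^\beta-1\ge\beta\delta t_*^2/12$. Therefore
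$$\gamma M_\alpha^\beta+(1-\gamma)M_1^\beta\le M_\beta^\beta.\tag{11}$$

If $2t\le\alpha$, then $g(\alpha)\le\alpha t_*^2/2$. So
$$\gamma(g(1)+g(\alpha))\le\gamma\alpha t_*^2\le g(1)-g(1-\delta),$$
which rearranges to
$$\gamma\ln M_{-\alpha}+(1-\gamma)\ln M_1\ge\ln M_{1-\delta}.\tag{12}$$

**Induction on $|A|$.** Both statements are trivial for $A=\emptyset$. Otherwise fix a coordinate $i$. Let $h^0,h^1$ be the two restrictions of $h$ at $i$, and put $T'=T\setminus\{i\}$.

For item 1, we prove $\mathbb E\|h_T\|_\alpha^\beta\le\|h\|_\beta^\beta$, which suffices by Jensen's inequality. Put $N_b=\|h^b_{T'}\|_\alpha$. If $i\in T$, then $\|h_T\|_\alpha=M_\alpha(N_0,N_1)$. Otherwise it is at most $M_1(N_0,N_1)$, by Minkowski's inequality. So (11) and the induction hypothesis give
$$\mathbb E\|h_T\|_\alpha^\beta\le\tfrac12\,\mathbb E\big(N_0^\beta+N_1^\beta\big)\le\|h\|_\beta^\beta.$$

For item 2, put $N_b=\|h^b_{T'}\|_{-\alpha}$. The hypothesis gives $|\ln(N_0/N_1)|\le\alpha$. If $i\in T$, then $\|h_T\|_{-\alpha}=M_{-\alpha}(N_0,N_1)$. Otherwise it is at least $M_1(N_0,N_1)$, by the reverse Minkowski inequality.

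The function $(u,v)\mapsto\ln M_{1-\delta}(e^u,e^v)$ is convex and increasing. So (12), Jensen's inequality and the induction hypothesis give
$$\begin{aligned}\mathbb E\ln\|h_T\|_{-\alpha}&\ge\mathbb E\ln M_{1-\delta}(N_0,N_1)\\&\ge\ln M_{1-\delta}\big(\|h^0\|_{1-\delta},\|h^1\|_{1-\delta}\big)=\ln\|h\|_{1-\delta}.\end{aligned}$$
∎
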